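\documentclass[12pt]{article}

\usepackage{amsthm,amssymb,amsmath}
\usepackage{times}
\usepackage{cite}
\usepackage[colorlinks=true]{hyperref}
\usepackage[paper=a4paper,margin=2.5cm]{geometry}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\locc}[1]{\|#1\|_{\mathrm{1\text{-}LOCC}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Optimality of the one-way LOCC de Finetti theorem via paired fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}
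\maketitle

\begin{abstract}
Brand\~ao, Christandl and Yard proved that a $k$-extendible state on $\CC^d\otimes\CC^d$ is within $O(\sqrt{\log d/k})$ of a separable state, in the one-way LOCC norm. We show that this rate is attained whenever $k$ is at most a fixed power of $\log d$. In particular, for every small $\eps$ and all large $d$, the number of extensions needed for accuracy $\eps$ is $\eps^{-2}\log d$, up to universal constants. We also show that the rate is optimal up to a factor of $\sqrt{\log k}$ for all $k\leq d^2$, and prove a similar bound for permutation-invariant states. Our examples are generated by tensor products of fermionic creation operators, which commute with one another and yet obey a strong uncertainty inequality.
\end{abstract}

\section{Introduction}
Consider a state $\rho$ on $A\otimes B$, where $A=B=\CC^d$. It is \emph{separable} if it is a convex combination of product states. It is \emph{$k$-extendible} if it is the marginal on $A\otimes B_1$ of a state on $A\otimes B_1\otimes\dots\otimes B_k$ which is invariant under permutations of the $k$ copies of $B$. The extension is called \emph{bosonic} when it is supported on $A\otimes\mathrm{Sym}^k(B)$.

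Separable states are $k$-extendible for every $k$, and extendibility can be tested by a semidefinite program \cite{DPS}. The accuracy of this test is the subject of finite de Finetti theorems, see for example \cite{CKMR}. In the trace norm, one has the following bound.
\begin{fact}[\cite{NOP}]\label{fact:trace}
If $\rho$ has a bosonic $k$-extension, then $\|\rho-\sigma\|_1\leq \frac{2d}{k+d}$ for some separable $\sigma$.
\end{fact}
A polynomial dependence on $d$ is unavoidable here, as the antisymmetric state shows \cite{CKMR,CSW}. This changes once we restrict the measurements used to distinguish $\rho$ from $\sigma$. By a \emph{one-way test} we mean an operator
$$
T=\sum_b M_b\otimes \Pi_b,
$$
where the $\Pi_b$ are positive semidefinite operators on $B$ which sum to the identity, and the $M_b$ are Hermitian operators on $A$ of norm at most $1$. Thus, $B$ is measured first, and the outcome determines what is measured on $A$. For Hermitian $X$, define
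$$
\locc{X}:=\sup_T|\Tr(TX)|,\qquad \dist(\rho):=\min_{\sigma\text{ separable}}\locc{\rho-\sigma},
$$
where the supremum is over one-way tests. Let $\Delta(d,k)$ be the largest value of $\dist(\rho)$ among $k$-extendible states. Throughout, $\log$ is the natural logarithm. We quote the theorem of Brand\~ao, Christandl and Yard with the constant obtained by Brand\~ao and Harrow.
\begin{theorem}[\cite{BCY,BH}]\label{thm:bcy}
For all $d$ and $k$,
$$
\Delta(d,k)\leq\sqrt{\frac{2\log d}{k}}.
$$
\end{theorem}
Hence $O(\eps^{-2}\log d)$ extensions suffice for accuracy $\eps$, which is the basis of the quasipolynomial algorithm for separability in \cite{BCYalg}. Versions for permutation-invariant states appear in \cite{BH,LS}.

The square root in Theorem \ref{thm:bcy} comes from Pinsker's inequality, and there is no such root in Fact \ref{fact:trace}. This raises the following question.
\begin{question}\label{q:main}
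Is the rate in Theorem \ref{thm:bcy} optimal? That is, are $\Omega(\eps^{-2}\log d)$ extensions necessary for accuracy $\eps$?
\end{question}
The antisymmetric state does not decide it, since it is $(d-1)$-extendible and satisfies $\dist(\rho)=O(1/d)$. The closest result known to us is due to Harrow, Natarajan and Wu \cite{HNW}. Their integrality gaps show that $\log d$ levels, up to powers of $\log\log d$, are needed at constant accuracy. They apply to stronger hierarchies as well, but do not give the factor $\eps^{-2}$. A similar gap, between $\eps^{-1}$ and $\eps^{-2}$, separates the hardness result for free games from the algorithm in \cite{AIM}.

\subsection*{States close to a vacuum}
We answer Question \ref{q:main} in the affirmative. In our extensions, most copies of $B$ are in a fixed state $\ket0$, and about $N$ of them are excited. An excitation of type $m$ is created together with the action of an operator $K_m$ on $A$. If the operators $K_m$ commute, then all orders of creation interfere constructively, and the amplitude for creating the last excitation is of order $\sqrt{Nk}$. Each of the $k$ copies therefore has a correlation of order $\sqrt{N/k}$ with $A$.

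To turn this into a matching lower bound, three more properties are required:
\begin{itemize}
\item The correlation is visible to a one-way test.
\item No separable state reproduces it. For this, the vector of expectations of the $K_m$ should be short, in every state of $A$.
\item The system $A$ consists of only $O(N)$ qubits.
\end{itemize}
We obtain all of them by taking $K_m$ to be a tensor product of an even number of fermionic creation operators.

Several ingredients have appeared before. With a single excitation our state is of $W$ type, and the correlation $1/\sqrt k$ in such states is familiar from the monogamy of entanglement \cite{CKW}. The resulting bound \eqref{eq:single}, which has no factor $\log d$, may well be known to experts. Pairs of fermions which behave as bosons go back at least to Yang \cite{Yang}, and antisymmetric tensors were used for lower bounds in the trace norm in \cite{CKMR,CSW}. Our uncertainty inequality uses the bound of Hastings and O'Donnell \cite{HO} in terms of the Lov\'asz number. Estimates of the same order for Majorana monomials of even degree are known, see \cite{Linz,ACKK}.

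\subsubsection*{Our results}
Our main result matches Theorem \ref{thm:bcy} when $k$ is polylogarithmic in $d$. This is the range in which the semidefinite program has quasipolynomial size.
\begin{theorem}\label{thm:main}
For every $\alpha\geq1$ there is $c_\alpha\in(0,1)$ with the following property. If $d\geq2$ and $1\leq k\leq(\log d)^\alpha$, then there is a state $\rho$ on $\CC^d\otimes\CC^d$, with a bosonic $k$-extension, such that
$$
\dist(\rho)\geq c_\alpha\min\left\{1,\sqrt{\frac{\log d}{k}}\right\}.
$$
\end{theorem}
In \cite{BCY}, Theorem \ref{thm:bcy} is deduced from the inequality $I(A;B|E)\geq c\,\dist(\rho_{AB})^2$ for the conditional mutual information of a tripartite state. Our examples show that this inequality is also sharp up to a constant, at every small distance.
\begin{corollary}\label{cor:levels}
There are universal constants $c,C,\eps_0>0$ such that, for $0<\eps\leq\eps_0$, the following hold.
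\begin{enumerate}
\item If $\log d\geq1/\eps$, then the least $k$ for which $\Delta(d,k)\leq\eps$ satisfies
$$
\frac{c\log d}{\eps^2}\leq k\leq\left\lceil\frac{2\log d}{\eps^2}\right\rceil.
$$
\item There is a finite-dimensional state $\rho_{ABE}$ with $\dist(\rho_{AB})\geq\eps$ and $I(A;B|E)\leq C\eps^2$.
\end{enumerate}
\end{corollary}
By Fact \ref{fact:trace}, some restriction on $k$ is necessary in Theorem \ref{thm:main}. Our next result shows that the square root persists until $k$ reaches $d^2$. From that point on, Fact \ref{fact:trace} has the correct order even for one-way tests.
\begin{theorem}\label{thm:allk}
There is a universal $c>0$ such that, for all $d\geq2$ and $k\geq1$, some state $\rho$ on $\CC^d\otimes\CC^d$ with a bosonic $k$-extension satisfies
$$
\dist(\rho)\geq
\begin{cases}
c\min\left\{1,\sqrt{\dfrac{\log d}{k\log (2k)}}\right\} & \text{if } k\leq d^2,\\[3ex]
c\,d/k & \text{if } k\geq d^2.
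\end{cases}
$$
\end{theorem}
Finally, the square root remains when all of the systems are exchangeable.
\begin{theorem}\label{thm:sym}
There is a universal $c>0$ such that, for $k\geq2$ and $d\geq34k$, some permutation-invariant state on $(\CC^d)^{\otimes k}$ has a two-site marginal $\rho$ with
$$
\dist(\rho)\geq c\min\left\{1,\sqrt{\frac{\log d}{k\log k}}\right\}.
$$
\end{theorem}
We do not know whether the factor $\log k$ can be removed from Theorem \ref{thm:sym}, or what the exact order of $\Delta(d,k)$ is between the range of Theorem \ref{thm:main} and $k=d^2$. We also make no claim about the stronger hierarchy of \cite{DPS}, in which the extension must have positive partial transposes.

\section{Basic constructions}\label{sec:constructions}
Fix an orthonormal basis $\ket0,\dots,\ket{d-1}$ of $B$, and let $K=(K_1,\dots,K_M)$ be operators on $A$, with $M\leq d-1$. For $\xi\in\RR^M$ write $K(\xi)=\sum_m\xi_mK_m$. We call $K$ \emph{admissible} if the operators $K_m$ commute, and there is a finitely supported random vector $\xi\in\RR^M$ such that
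\begin{equation}\label{eq:isotropic}
\EE[\xi\xi^T]=\Id\qquad\text{and}\qquad\|K(\xi)\|\leq1\ \text{ almost surely}.
\end{equation}
We measure the size of the expectations of $K$ by
$$
s(K):=\max_{a\in A,\ \|a\|=1}\Big(\sum_m|\langle a,K_ma\rangle|^2\Big)^{1/2}.
$$
Both admissibility and $s(K)$ are preserved when the operators are extended by zero to a larger space. They are also preserved when zero operators are appended to $K$, since independent random signs can be appended to $\xi$. Thus, an admissible family in some dimension gives one in every larger dimension, and we may always assume that $M=d-1$.

With $K$ we associate three operators on $A\otimes B$,
$$
R:=\sum_{m=1}^MK_m\otimes\ket m\bra0,\qquad S:=\frac{R+R^*}{2},\qquad Q:=\Id\otimes(\Id-\ket0\bra0).
$$
Condition \eqref{eq:isotropic} is what allows us to measure $S$.
\begin{lemma}\label{lem:test}
If $K$ is admissible, then $S$ and $Q$ are one-way tests.
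\end{lemma}
\begin{proof}
This is clear for $Q$. For $S$, assume $M=d-1$, and let $\zeta$ be uniform on $\{1,i,-1,-i\}$ and independent of $\xi$. Put $\ket\xi=\sum_m\xi_m\ket m$ and $w=\ket0+\zeta\ket\xi$, so that
$$
ww^*=\ket0\bra0+\zeta\ket\xi\bra0+\bar\zeta\ket0\bra\xi+\ket\xi\bra\xi.
$$
Since $\EE\zeta=\EE\zeta^2=0$, condition \eqref{eq:isotropic} gives
$$
\EE[ww^*]=\Id,\qquad\EE\left[\bar\zeta K(\xi)\otimes ww^*\right]=\EE\left[K(\xi)\otimes\ket\xi\bra0\right]=R.
$$
For a value $b$ of $(\xi,\zeta)$, let $\Pi_b$ be $ww^*$ multiplied by the probability of $b$, and let $M_b=\frac12(\bar\zeta K(\xi)+\zeta K(\xi)^*)$. Then $\|M_b\|\leq1$ and $\sum_bM_b\otimes\Pi_b=S$.
\end{proof}
In a separable state, the two tests constrain each other.
\begin{lemma}\label{lem:sep}
For every separable $\sigma$,
$$
\Tr(S\sigma)\leq s(K)\sqrt{\Tr(Q\sigma)}.
$$
\end{lemma}
\begin{proof}
For unit vectors $a\in A$ and $b=\sum_mb_m\ket m\in B$, the Cauchy--Schwarz inequality gives
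\begin{equation}\label{eq:product}
|\langle a\otimes b,R(a\otimes b)\rangle|=|b_0|\,\Big|\sum_{m\geq1}\bar b_m\langle a,K_ma\rangle\Big|\leq s(K)\,|b_0|\sqrt{1-|b_0|^2}.
\end{equation}
This proves the claim for pure product states. It passes to mixtures by concavity of the square root.
\end{proof}
We now define the extendible states. Fix a unit vector $\Omega\in A$, and set $Z_0=1$ and
$$
Z_r:=\sum_{m_1,\dots,m_r}\|K_{m_r}\cdots K_{m_1}\Omega\|^2.
$$
\begin{lemma}\label{lem:state}
Suppose that the $K_m$ commute, that $1\leq N\leq k$ and that $Z_N>0$. Then there is a state $\rho$, with a bosonic $k$-extension, for which
$$
\Tr(S\rho)=\frac1{2k}\sqrt{N(k-N+1)\frac{Z_N}{Z_{N-1}}},\qquad\Tr(Q\rho)=\frac{N-\frac12}{k}.
$$
\end{lemma}
\begin{proof}
Let $R_j$ be the operator $R$ acting on $A\otimes B_j$, and put
$$
\mathbf R=\sum_{j=1}^kR_j,\qquad\Phi_r=\mathbf R^r\big(\Omega\otimes\ket0^{\otimes k}\big)\in A\otimes\mathrm{Sym}^k(B).
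$$
No site can be excited twice, because $\langle0|m\rangle=0$ for $m\geq1$. Take a set $V\subset[k]$ of size $r$ and labels $m_j\geq1$ for $j\in V$. Consider the basis vector of $B^{\otimes k}$ which has $\ket{m_j}$ at each $j\in V$ and $\ket0$ elsewhere. It arises from $r!$ orderings of $V$ and, by commutativity, its coefficient in $\Phi_r$ is $r!\big(\prod_{j\in V}K_{m_j}\big)\Omega$. Therefore,
\begin{equation}\label{eq:ratio}
\|\Phi_r\|^2=\binom kr(r!)^2Z_r,\qquad\frac{\|\Phi_N\|^2}{\|\Phi_{N-1}\|^2}=N(k-N+1)\frac{Z_N}{Z_{N-1}}.
\end{equation}
The vector $\Phi_r$ has exactly $r$ excited sites, so these vectors are mutually orthogonal. Let $\rho$ be the marginal on $A\otimes B_1$ of the unit vector
$$
\Psi=\frac1{\sqrt2}\left(\frac{\Phi_{N-1}}{\|\Phi_{N-1}\|}+\frac{\Phi_N}{\|\Phi_N\|}\right).
$$
By symmetry, $k\Tr(R\rho)=\langle\Psi,\mathbf R\Psi\rangle=\frac{\|\Phi_N\|}{2\|\Phi_{N-1}\|}$, and the first identity follows from \eqref{eq:ratio}. Likewise, $k\Tr(Q\rho)$ is the expected number of excited sites, which is $N-\frac12$.
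\end{proof}
A violation of Lemma \ref{lem:sep} is converted into a bound on the distance as follows.
\begin{proposition}\label{prop:compare}
Let $K$ be admissible and let $\rho$ be a state. Suppose that $s,g>0$ satisfy $s(K)\leq s$ and $\Tr(S\rho)-s\sqrt{\Tr(Q\rho)}\geq g$. Then,
$$
\dist(\rho)\geq\min\left\{\frac g2,\frac{g^2}{4s^2}\right\}.
$$
\end{proposition}
\begin{proof}
Let $\sigma$ be separable and $\delta=\locc{\rho-\sigma}$. By Lemmas \ref{lem:test} and \ref{lem:sep},
$$
\Tr(S\rho)-\delta\leq\Tr(S\sigma)\leq s\sqrt{\Tr(Q\rho)+\delta}\leq s\sqrt{\Tr(Q\rho)}+s\sqrt\delta.
$$
So $g\leq\delta+s\sqrt\delta$, and one of the two summands is at least $g/2$.
\end{proof}

\paragraph{A single excitation:} The simplest admissible family acts on $\CC^{n+1}$ and is given by
\begin{equation}\label{eq:simple}
K_m=\frac1{\sqrt n}\ket m\bra0,\qquad m=1,\dots,n.
\end{equation}
The product of any two of these operators vanishes, and \eqref{eq:isotropic} holds with $\xi$ uniform on $\{-1,1\}^n$. For a unit vector $a$ we have $\sum_m|\langle a,K_ma\rangle|^2=\frac1n|a_0|^2(1-|a_0|^2)$, so $s(K)=\frac1{2\sqrt n}$.

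Take $n=d-1$, $\Omega=\ket0$ and $N=1$ in Lemma \ref{lem:state}. Then $Z_1=1$, $\Tr(S\rho)=\frac1{2\sqrt k}$ and $\Tr(Q\rho)=\frac1{2k}$. As $\frac12(1-2^{-1/2})>\frac17$, Proposition \ref{prop:compare} applies with $g=\frac1{7\sqrt k}$. For all $d\geq2$ and $k\geq1$, we obtain
\begin{equation}\label{eq:single}
\dist(\rho)\geq\min\left\{\frac1{14\sqrt k},\frac{d-1}{49k}\right\}\geq\frac1{98}\min\left\{\frac1{\sqrt k},\frac dk\right\}.
\end{equation}

\section{Permutation-invariant states}
This section contains the proof of Theorem \ref{thm:sym}, which only needs the family \eqref{eq:simple}. For this family,
$$
R=\ket\varphi\bra{00},\qquad\text{where}\qquad\varphi=\frac1{\sqrt n}\sum_{m=1}^n\ket{mm},
$$
so $R$ and $S$ are invariant under exchanging the two systems. By \eqref{eq:product},
\begin{equation}\label{eq:sepsimple}
\Tr(S\sigma)\leq\frac1{4\sqrt n}\qquad\text{for every separable }\sigma.
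\end{equation}
\begin{lemma}\label{lem:pairs}
For all $n\geq1$ and $t\geq2$, there is a unit vector $\Theta_t\in\mathrm{Sym}^t(\CC^{n+1})$ whose two-site marginal $\theta_t$ satisfies $\Tr(S\theta_t)\geq\frac1{4\sqrt{2t}}$.
\end{lemma}
\begin{proof}
This time let $\mathbf R=\sum_{i<j}R_{ij}$, where $R_{ij}$ acts on sites $i$ and $j$, and let $\Phi_r=\mathbf R^r\ket0^{\otimes t}$. Then $\Phi_r=r!\sum_\pi\varphi_\pi$, where $\pi$ runs over the matchings with $r$ edges in $[t]$. Here $\varphi_\pi$ has $\varphi$ on each edge of $\pi$ and $\ket0$ on the other sites.

Let $G,G'$ be independent standard Gaussian vectors in $\RR^n$. By Wick's formula, the sum of $\varphi_\pi$ over the perfect matchings of a given set of $2r$ sites equals $n^{-r/2}\EE[G^{\otimes2r}]$ on those sites. Its squared norm is
$$
n^{-r}\,\EE\langle G,G'\rangle^{2r}=n^{-r}(2r-1)!!\,\EE|G|^{2r}=(2r-1)!!\prod_{i=0}^{r-1}\left(1+\frac{2i}n\right).
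$$
Different sets give orthogonal vectors, so $\|\Phi_r\|^2$ is $(r!)^2\binom t{2r}$ times this quantity. For $1\leq r\leq t/2$, it follows that
$$
\frac{\|\Phi_r\|^2}{\|\Phi_{r-1}\|^2}=r\binom{t-2r+2}2\left(1+\frac{2(r-1)}n\right).
$$
Choose $r=\lceil t/4\rceil$. Then $2r-2\leq\frac{t-1}2$, and the ratio is at least $\frac t{16}\binom t2$. Let $\Theta_t=\frac1{\sqrt2}\big(\frac{\Phi_{r-1}}{\|\Phi_{r-1}\|}+\frac{\Phi_r}{\|\Phi_r\|}\big)$. As in Lemma \ref{lem:state},
\[
\Tr(S\theta_t)=\binom t2^{-1}\frac{\|\Phi_r\|}{2\|\Phi_{r-1}\|}\geq\frac{\sqrt t}8\binom t2^{-1/2}\geq\frac1{4\sqrt{2t}}.\qedhere
\]
\end{proof}
To gain the factor $\sqrt{\log d}$, we split the sites into groups and use one such vector for each pair of groups.
\begin{proof}[Proof of Theorem \ref{thm:sym}]
Set
$$
\ell=\min\left\{\left\lfloor\frac k2\right\rfloor,\left\lfloor\frac{\log d}{\log(34k)}\right\rfloor\right\},\qquad t=\left\lceil\frac k\ell\right\rceil,\qquad n=16t.
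$$
Then $\ell\geq1$ and $2\leq t\leq k$. Each site will consist of a label in $\CC^\ell$ and of $\ell$ registers $\CC^{n+1}$. Since $\ell(n+1)^\ell\leq(34k)^\ell\leq d$, this space embeds in $\CC^d$.

Take $\ell t\geq k$ sites, divided into groups $V_1,\dots,V_\ell$ of size $t$, and give the sites of $V_u$ the label $\ket u$. For $u<v$, prepare $\Theta_{2t}$ on the $v$-th registers of $V_u$ together with the $u$-th registers of $V_v$. On the $u$-th registers of $V_u$, prepare $\Theta_t$. Every register is used exactly once. Average this state over all permutations of the sites, keep $k$ of the sites, and let $\rho$ be the two-site marginal.

Consider the operator
$$
T=\sum_{u,v}\ket u\bra u_A\otimes\ket v\bra v_B\otimes S^{(v,u)},
$$
where $S^{(v,u)}$ is $S$ acting on register $v$ of $A$ and register $u$ of $B$, and extend it by zero to $\CC^d\otimes\CC^d$. It is a one-way test. Indeed, measure the label of $B$, and apply the measurement of Lemma \ref{lem:test} to each of its registers. On the outcome $(v,b_1,\dots,b_\ell)$, use the operator $\sum_u\ket u\bra u\otimes M_{b_u}$, with $M_{b_u}$ acting on register $v$ of $A$. This operator has norm at most $1$.

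Lemma \ref{lem:pairs} gives $\Tr(T\rho)\geq\frac1{8\sqrt t}$. A separable state stays separable after conditioning on the labels and discarding registers, so \eqref{eq:sepsimple} gives $\Tr(T\sigma)\leq\frac1{16\sqrt t}$ for separable $\sigma$. Thus,
$$
\dist(\rho)\geq\frac1{16\sqrt t}\geq\frac1{16}\sqrt{\frac\ell{2k}}.
$$
It remains to note that $\log(34k)\leq7\log k$, and so $\ell\geq\min\big\{\frac k3,\frac{\log d}{14\log k}\big\}$.
\end{proof}

\section{The rate is optimal}
We turn to Theorems \ref{thm:main} and \ref{thm:allk}. In the previous section every excitation had its own register, of dimension polynomial in the inverse accuracy, and this caused the logarithmic loss. We now let all of the excitations share a single set of modes.

\subsection*{The fermionic model}
Let $\mathcal F=\bigoplus_{r=0}^n\Lambda^r\CC^n$, and let $c_i^*v=e_i\wedge v$ be the creation operators on $\mathcal F$. Together with their adjoints $c_i$, they satisfy
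\begin{equation}\label{eq:car}
c_i^*c_j^*=-c_j^*c_i^*,\qquad c_ic_j^*+c_j^*c_i=\delta_{ij}\Id.
\end{equation}
Fix an even integer $p\geq2$ and $1\leq N\leq n$. Define
$$
\mathcal A:=\bigoplus_{r=0}^N\left(\Lambda^r\CC^n\right)^{\otimes p}\subset\mathcal F^{\otimes p},
$$
and refer to the $r$-th summand as \emph{level} $r$. Let $\Omega$ be a unit vector at level $0$, and let $P$ be the orthogonal projection onto $\mathcal A$. For $m=(m_1,\dots,m_p)\in[n]^p$, we set
\begin{equation}\label{eq:model}
K_m:=n^{-p/2}\,P\left(c_{m_1}^*\otimes\dots\otimes c_{m_p}^*\right)\Big|_{\mathcal A}.
\end{equation}
\begin{lemma}\label{lem:model}
The family \eqref{eq:model} has the following properties.
\begin{enumerate}
\item $n^p+1\leq\dim\mathcal A\leq\min\{2^{pn},(en/N)^{pN}\}$.
\item $K$ is admissible.
\item $Z_r/Z_{r-1}=\left(1-\frac{r-1}n\right)^p$ for $1\leq r\leq N$.
\item $s(K)^2\leq(N/n)^p$.
\end{enumerate}
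\end{lemma}

\subsection*{An uncertainty inequality}
The last item of Lemma \ref{lem:model} is useful when $n$ is much larger than $N$, and then each excitation costs about $p\log(n/N)$ qubits. For Theorem \ref{thm:main} we need $n$ to be proportional to $N$. The key point is that $s(K)$ is small in this case too.
\begin{theorem}\label{thm:uncertainty}
For even $p\geq2$, $n\geq2$ and $1\leq N\leq n$, the family \eqref{eq:model} satisfies
$$
s(K)^2\leq\left(\frac{4p}{n-1}\right)^{p/2}.
$$
\end{theorem}
We postpone the proof of Theorem \ref{thm:uncertainty} to Section \ref{sec:uncertainty}, and that of Lemma \ref{lem:model} to Section \ref{sec:properties}.

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:allk}}
Both theorems follow from one estimate. Suppose that
\begin{equation}\label{eq:conditions}
\dim\mathcal A\leq d,\qquad1\leq N\leq\lceil k/2\rceil,\qquad n\geq2pN,\qquad s(K)\leq s\leq\tfrac18,
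\end{equation}
where $s>0$, and write $\eta=\sqrt{N/k}$. By Lemma \ref{lem:model}, $K$ extends to an admissible family on $\CC^d$, and Bernoulli's inequality gives $Z_N/Z_{N-1}\geq\frac12$. Also, $k-N+1\geq k/2$. The state of Lemma \ref{lem:state} therefore satisfies $\Tr(S\rho)\geq\eta/4$ and $\Tr(Q\rho)\leq\eta^2$. Proposition \ref{prop:compare}, with $g=\eta/8$, yields
\begin{equation}\label{eq:estimate}
\dist(\rho)\geq\min\left\{\frac\eta{16},\frac{\eta^2}{256s^2}\right\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $d$ exceeds a constant depending on $\alpha$. This excludes finitely many pairs $(d,k)$, and these are covered by \eqref{eq:single}. Let $p$ be the least even integer with $p\geq\alpha$, and choose
$$
n=\left\lfloor\frac{\log_2d}p\right\rfloor,\qquad N=\min\left\{\left\lceil\frac k2\right\rceil,\left\lfloor\frac n{2p}\right\rfloor\right\},\qquad s^2=\left(\frac{4p}{n-1}\right)^{p/2}.
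$$
We have $\dim\mathcal A\leq2^{pn}\leq d$, and $s(K)\leq s$ by Theorem \ref{thm:uncertainty}. For large $d$ we also have $N\geq1$ and $s\leq\frac18$, so \eqref{eq:conditions} holds. Moreover, for some $C_\alpha\geq1$,
$$
s^2\leq C_\alpha(\log d)^{-\alpha/2}\leq C_\alpha k^{-1/2}\leq C_\alpha\eta.
$$
By \eqref{eq:estimate}, $\dist(\rho)\geq\frac{\eta}{256C_\alpha}$. Finally, $N\geq\min\big\{\frac k2,\frac{\log d}{8p^2}\big\}$, which gives the required bound on $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:allk}]
For $k\geq d^2$ the claim is \eqref{eq:single}. Suppose that $k\leq d^2$, and put
$$
L=\frac{\log d}{2\log(8ek)}\geq\frac{\log d}{10\log(2k)}.
$$
If $L<1$, then $\frac{\log d}{\log(2k)}<10$, and \eqref{eq:single} suffices again. Otherwise, take
$$
p=2,\qquad N=\min\{\lceil k/2\rceil,\lfloor L\rfloor\},\qquad n=8kN,\qquad s=\frac1{8k}.
$$
Lemma \ref{lem:model} shows that $\dim\mathcal A\leq(8ek)^{2N}\leq d$ and $s(K)\leq s$, so \eqref{eq:conditions} holds. Since $\eta\geq k^{-1/2}\geq16s^2$, the bound \eqref{eq:estimate} reads $\dist(\rho)\geq\eta/16$. The theorem follows, as $N\geq\frac12\min\{k,L\}$.
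\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:levels}]
We use Theorem \ref{thm:main} with $\alpha=3$, and set $\eps_0=c_3/2$. In the first item, the upper bound is Theorem \ref{thm:bcy}. For the lower bound, suppose that $\Delta(d,k)\leq\eps$. If $k>(\log d)^3$, then $k>\eps^{-2}\log d$. If not, then $c_3\min\{1,\sqrt{\log d/k}\}\leq\eps<c_3$, and so $k\geq c_3^2\eps^{-2}\log d$.

For the second item, choose $d$ with $\log d\geq1/\eps$ and let $k=\lfloor c_3^2\eps^{-2}\log d\rfloor$. Then $\log d\leq k\leq(\log d)^3$, and Theorem \ref{thm:main} provides a $k$-extendible $\rho$ with $\dist(\rho)\geq\eps$. The chain rule, applied to the extension, gives
$$
\sum_{j=1}^kI(A;B_j|B_1\cdots B_{j-1})=I(A;B_1\cdots B_k)\leq2\log d.
$$
Some summand is at most $\frac{2\log d}k\leq4\eps^2/c_3^2$. For this $j$, take $B=B_j$ and $E=B_1\cdots B_{j-1}$.
\end{proof}

\section{The uncertainty inequality}\label{sec:uncertainty}
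We deduce Theorem \ref{thm:uncertainty} from a statement about Hermitian operators. Its proof begins with the argument of \cite{HO}, and then exhibits an explicit certificate for the relevant Lov\'asz number.

\begin{lemma}\label{lem:majorana}
Let $p\geq2$ be even and $n\geq2$. For each $j\in[p]$, let $\gamma^j_1,\dots,\gamma^j_n$ be pairwise anticommuting Hermitian operators whose squares are the identity. For $m\in[n]^p$, put $\Gamma_m=\gamma^1_{m_1}\otimes\dots\otimes\gamma^p_{m_p}$. Then, for every unit vector $a$,
$$
\sum_{m\in[n]^p}\langle a,\Gamma_ma\rangle^2\leq n^p\left(\frac{4p}{n-1}\right)^{p/2}.
$$
\end{lemma}
\begin{proof}
Write $\nu=n-1$. Every summand is at most $1$, so we may assume that $\nu>p$. Let $x_m=\langle a,\Gamma_ma\rangle\in\RR$, and define
$$
W_{m,m'}=x_mx_{m'}\,\mathrm{Re}\,\langle\Gamma_ma,\Gamma_{m'}a\rangle.
$$
The matrix $W$ is positive semidefinite, with trace $|x|^2$. If $J$ denotes the $n\times n$ all-ones matrix, then
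\begin{equation}\label{eq:gram}
|x|^4=\Big\langle a,\sum_mx_m\Gamma_ma\Big\rangle^2\leq\Big\|\sum_mx_m\Gamma_ma\Big\|^2=\Tr\left(J^{\otimes p}W\right).
\end{equation}
Suppose that $m$ and $m'$ agree in an odd number of coordinates. Since $p$ is even, they also differ in an odd number of coordinates. Then $\Gamma_m$ and $\Gamma_{m'}$ anticommute, and $W_{m,m'}=0$.

Now set $z=\sqrt{p\nu}$, so that $p<z<\nu$, and consider
$$
Y=\frac12\left[\big(J+(z-1)\Id\big)^{\otimes p}-\big(J-(z+1)\Id\big)^{\otimes p}\right].
$$
If $m$ and $m'$ agree in $q$ coordinates, then $Y_{m,m'}=\frac12(z^q-(-z)^q)$, which vanishes for even $q$. Hence $\Tr(YW)=0$. By \eqref{eq:gram}, for every $\beta\in\RR$,
\begin{equation}\label{eq:dual}
|x|^4\leq\Tr\left((J^{\otimes p}-\beta Y)W\right)\leq\lambda_{\max}\left(J^{\otimes p}-\beta Y\right)|x|^2.
\end{equation}

To compute the eigenvalues, split each factor $\RR^n$ into the constants and their orthogonal complement. On a tensor product in which exactly $\ell$ factors are the complement, $Y$ acts as the scalar
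$$
y_\ell=\frac12\left[(\nu+z)^{p-\ell}(z-1)^\ell-(-1)^\ell(\nu-z)^{p-\ell}(z+1)^\ell\right].
$$
On the same space, $J^{\otimes p}$ acts as $n^p$ if $\ell=0$ and as $0$ otherwise. The function $u\mapsto\log\frac{1+u}{1-u}$ is convex on $[0,1)$ and vanishes at $0$. As $z/\nu=p/z$, this implies
$$
\frac{\nu+z}{\nu-z}\geq\left(\frac{z+1}{z-1}\right)^p,
$$
and so $y_\ell\geq0$ for all $\ell<p$. By the binomial formula, $y_0\geq pz\nu^{p-1}$. Choose
$$
\beta=\frac{n^p}{pz\nu^{p-1}}.
$$
Then the eigenvalues of $J^{\otimes p}-\beta Y$ with $\ell<p$ are non-positive. The remaining one is
$$
\frac\beta2\left[(z+1)^p-(z-1)^p\right]\leq\beta p(z+1)^{p-1}=\frac{n^p}z\left(\frac{z+1}\nu\right)^{p-1}\leq n^p\left(\frac{2z}\nu\right)^p,
$$
where we used $z+1\leq2z$ and $\frac1z\leq\frac{2z}\nu$. Since $(2z/\nu)^2=4p/\nu$, the lemma follows from \eqref{eq:dual}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uncertainty}]
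Let $\gamma_j=c_j^*+c_j$ and $\gamma_j'=i(c_j^*-c_j)$, so that $c_j^*=\frac12(\gamma_j-i\gamma_j')$. By \eqref{eq:car}, each of the families $(\gamma_j)$ and $(\gamma_j')$ consists of pairwise anticommuting Hermitian operators whose squares are the identity. For a unit vector $a\in\mathcal A$,
$$
n^{p/2}\langle a,K_ma\rangle=\big\langle a,(c_{m_1}^*\otimes\dots\otimes c_{m_p}^*)a\big\rangle.
$$
Expand each of the $p$ factors. As a vector indexed by $m$, the right-hand side becomes an average of $2^p$ vectors of the form $\omega\,(\langle a,\Gamma_ma\rangle)_m$, with $|\omega|=1$ and $\Gamma$ as in Lemma \ref{lem:majorana}. The triangle inequality and that lemma finish the proof.
\end{proof}

\section{Further properties of the fermionic model}\label{sec:properties}
It remains to verify the elementary properties of the family \eqref{eq:model}. We use the fact that $\sum_ic_i^*c_i$ and $\sum_ic_ic_i^*$ act on $\Lambda^r\CC^n$ as the scalars $r$ and $n-r$, respectively.

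\begin{proof}[Proof of Lemma \ref{lem:model}]
Levels $0$ and $1$ have total dimension $n^p+1$. In the other direction,
$$
\dim\mathcal A=\sum_{r=0}^N\binom nr^p\leq\left(\sum_{r=0}^N\binom nr\right)^p,
$$
and the last sum is at most $\min\{2^n,(en/N)^N\}$. This is the first item.

Exchanging two of the tensor products in \eqref{eq:model} produces one sign in each factor, by \eqref{eq:car}. Since $p$ is even, they commute. On level $r$, the operator $K_mK_{m'}$ agrees with the product taken without $P$ if $r+2\leq N$, and it vanishes otherwise. Thus the $K_m$ commute as well. Next, let $u^1,\dots,u^p$ be independent and uniform on $\{-1,1\}^n$, and let $\xi=u^1\otimes\dots\otimes u^p$. Then $\EE[\xi\xi^T]=\Id$, and $K(\xi)$ is the compression to $\mathcal A$ of
$$
F_1\otimes\dots\otimes F_p,\qquad\text{where}\qquad F_j=\frac1{\sqrt n}\sum_{i=1}^nu^j_ic_i^*.
$$
By \eqref{eq:car}, $F_j^*F_j+F_jF_j^*=\Id$, so $\|F_j\|\leq1$. Hence $\|K(\xi)\|\leq1$, and $K$ is admissible.

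For the third item, let $v$ be a vector at level $r-1<N$. Then
$$
\sum_m\|K_mv\|^2=n^{-p}\Big\langle v,\Big(\sum_ic_ic_i^*\Big)^{\otimes p}v\Big\rangle=\left(1-\frac{r-1}n\right)^p\|v\|^2,
$$
and we sum this identity over the vectors which appear in $Z_{r-1}$. Finally, for a unit vector $a\in\mathcal A$,
\[
\sum_m|\langle a,K_ma\rangle|^2\leq\sum_m\|K_m^*a\|^2=n^{-p}\Big\langle a,\Big(\sum_ic_i^*c_i\Big)^{\otimes p}a\Big\rangle\leq\left(\frac Nn\right)^p.\qedhere
\]
\end{proof}

\end{document}
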